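\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Ff}{\mathscr{F}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Achinger proved that a log smooth scheme over a mixed characteristic discrete
valuation ring, with smooth generic fiber, has a basis of \'etale neighborhoods
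whose generic fibers are $K(\pi,1)$ schemes. His proof reduces to the smooth
case, which is a theorem of Faltings. We give a short proof which does not
assume Faltings' theorem. It rests on one elementary lemma: if $g$ is a Noether
normalization, $t$ is a system of \'etale coordinates on the generic fiber, and
$q$ is a high power of $p$, then $g^q+pt$ is finite, and is \'etale over the
generic fiber of a neighborhood of the closed fiber.
\end{abstract}

\title{$K(\pi,1)$-neighborhoods and Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{setup}
The purpose of this note is to simplify the proof of the main theorem of
\cite{Achinger}. Throughout, $V$ is a discrete valuation ring with uniformizer
$\varpi$, fraction field $K$ of characteristic zero, and residue field $k$ of
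characteristic $p>0$. We do not need $k$ to be perfect. We write
\[ S=\Spec V,\quad s=\Spec k,\quad \eta=\Spec K,\quad \bar\eta=\Spec\bar K, \]
and $\Mm_S$ is the log structure on $S$ with chart $\NN\to V$, $1\mapsto\varpi$.
As in \cite{Achinger}, log smoothness refers to fine log schemes.

\begin{theorem*}[\ref{main}; {\cite[Theorem 6.1]{Achinger}}]
Suppose that $(X,\Mm_X)$ is log smooth over $(S,\Mm_S)$ and that $X_\eta$ is
smooth over $\eta$. Then every geometric point of $X$ has an \'etale
neighborhood $U$ such that $U_\eta$ and $U_{\bar\eta}$ are $K(\pi,1)$ schemes.
\end{theorem*}

Since the hypotheses pass to \'etale $X$-schemes, such $U$ form a basis of the
\'etale topology. This is the geometric input for the comparison, in
\cite[\S 9]{Achinger}, of \'etale cohomology with the cohomology of Faltings'
topos in mixed characteristic. We do not revisit that deduction.

\subsection{}
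For $X$ smooth over $S$ the theorem is due to Faltings
\cite[Lemma 2.1]{Faltings}. His proof, explained in \cite[\S 5]{Olsson} and
\cite[\S\S 4--6]{Lodh}, carries out Artin's construction of good neighborhoods
over $V$, using projective compactifications and Bertini theorems. Achinger,
following a strategy he attributes to Lodh, reduces to this case. He proves a
relative Noether normalization lemma by an induction based on Nagata's trick,
and uses it to find a quasi-finite map $X\to\AA^d_S$ whose generic fiber is
\'etale near $X_s$. He then makes this map finite by \'etale localization, and
applies Faltings' theorem to the target.

\subsection{}
We replace this construction by the formula
\begin{equation}\label{formula}
  f_i=g_i^q+p\,t_i\qquad (i=1,\dots,d).
\end{equation}
Here $g$ is an ordinary Noether normalization over the field $K$, $t$ is a
system of \'etale coordinates on $X_\eta$, and $q$ is a high power of $p$.
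Because $q$ is large, the first term controls the growth of $f$, and $f_\eta$ is
finite. Because $q$ is $p$-adically small, the second term controls $df$, and
$f_\eta$ is \'etale near the closed fiber. This is Lemma~\ref{key}. No relative
normalization lemma is needed, and since $f_\eta$ is already finite, neither is
any \'etale localization.

At this point one could finish by quoting Faltings' theorem. Instead, we apply
Lemma~\ref{key} once more, to a hypersurface in $\AA^d_\eta$, and obtain an
explicit fibration of its complement in punctured lines. Thus the same lemma
also replaces Faltings' argument. The only results we quote, apart from standard
scheme theory, are Kato's chart criterion (\ref{kato}) and the classical fact
that an iterated elementary fibration in characteristic zero is a $K(\pi,1)$
(\ref{artin}). The method treats the whole closed fiber at once:

\begin{theorem*}[\ref{global}]
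Let $X$ be an affine $S$-scheme of finite type such that $X_\eta$ admits an
\'etale map to $\AA^d_\eta$. If $k$ is infinite, then $X_s$ has a Zariski open
neighborhood $U$ in $X$ such that $U_\eta$ is a $K(\pi,1)$.
\end{theorem*}

\subsection{}
The ideas behind \eqref{formula} have several sources. In characteristic $p$,
Kedlaya \cite{Kedlaya} adds $p$-th powers to \'etale coordinates to obtain finite
\'etale maps to affine space, extending a trick for curves which he credits to
Abhyankar. Lemma~\ref{key} is an affine, mixed characteristic version of his
construction. The observation that $p^n$-th powers, for large $n$, do not disturb
\'etaleness near the closed fiber is Achinger's \cite[\S 5]{Achinger}, as is the
use of monomials as coordinates. For affinoid versions, see
\cite[Proposition 6.6.1]{Wild} and \cite[Appendix D]{Zavyalov}. Xie
\cite[Lemma 2.2]{Xie} adds small multiples of coordinates to a Noether
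normalization to make it generically \'etale. Nonlinear projections of affine
space are used to prove a $K(\pi,1)$ property in \cite{Wild}.

It is also shown in \cite{Wild}, using ramification theory and perfectoid spaces,
that $\Spec A[1/p]$ is a $K(\pi,1)$ for every noetherian $\ZZ_{(p)}$-algebra $A$
which is henselian along $p$. That result needs no log smoothness, but it
concerns the limit of all \'etale neighborhoods rather than an individual one.

\subsection{Outline}
Section~\ref{s:kpi1} recalls $K(\pi,1)$ schemes, and Section~\ref{s:log} finds
\'etale coordinates on $X_\eta$. The key lemma is in Section~\ref{s:noether}.
Section~\ref{s:affine} is the substitute for Faltings' theorem, and the two
theorems are deduced in Section~\ref{s:main}.

\section{\texorpdfstring{$K(\pi,1)$ schemes}{K(pi,1) schemes}}\label{s:kpi1}

In this section $Y$ is a scheme of finite type over a field $F$ of
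characteristic zero.

\subsection{}\label{def}
Let $\rho$ be the morphism from the \'etale topos of $Y$ to its finite \'etale
topos. Recall that $Y$ is a \emph{$K(\pi,1)$} if $R^i\rho_*\Ff=0$ for all $i>0$
and all locally constant constructible abelian sheaves $\Ff$
\cite[\S 3]{Achinger}. The sheaf $R^i\rho_*\Ff$ is associated to the presheaf
$Y'\mapsto H^i(Y',\Ff)$, and $\Ff$ becomes constant on a finite \'etale cover of
each connected component. So the definition unwinds to the following condition:
\begin{quote}
for every finite \'etale $Y'\to Y$ and all $i,n>0$, each class in
$H^i(Y',\ZZ/n\ZZ)$ vanishes on some finite \'etale surjective $Y''\to Y'$.
\end{quote}

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item A scheme which is finite \'etale over a $K(\pi,1)$ is a $K(\pi,1)$.
\item If $F'/F$ is algebraic, then $Y$ is a $K(\pi,1)$ if and only if $Y_{F'}$ is.
\end{enumerate}
\end{lemma}

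\begin{proof}
Part (a) is immediate from \ref{def}. For (b), $Y_{F'}$ is the limit of the
finite \'etale covers $Y_L\to Y$, with $L\subseteq F'$ finite over $F$. Finite
\'etale covers, cohomology classes on them, and the vanishing of such classes all
descend from the limit to a finite level \cite[Exp.~VII, \S 5]{SGA4}. This gives
both implications.
\end{proof}

\subsection{}\label{artin}
An \emph{elementary fibration} is a map of the form $C\setminus D\to T$, where
$C\to T$ is a smooth projective curve with geometrically connected fibers and
$D\subseteq C$ is a closed subscheme which is finite, \'etale and surjective over
$T$. We call $Y$ an \emph{Artin neighborhood} if $Y\to\Spec F$ is a composition of
elementary fibrations. \emph{In characteristic zero, an Artin neighborhood is a
$K(\pi,1)$}; see \cite[Exp.~XI, 4.6]{SGA4} and \cite[Lemma 5.5]{Olsson}. We will
not use Artin's theorem on the existence of such neighborhoods.

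\section{Coordinates on log smooth schemes}\label{s:log}

This section contains our only use of log geometry. We write $e^m\in V[P]$ for
the monomial corresponding to an element $m$ of a monoid $P$.

\subsection{}\label{kato}
By Kato's criterion \cite[Theorem 3.5]{Kato}, if $(X,\Mm_X)$ is log smooth over
$(S,\Mm_S)$, then \'etale locally $X$ admits an \'etale $S$-morphism to
\[ Y=\Spec V[P]/(e^r-\varpi), \]
where $P$ is a finitely generated integral monoid and $r\in P$ has infinite order
in $P^{gp}$. Note that the coordinate ring of $Y$ is graded by
$\Gamma=P^{gp}/\ZZ r$.

\begin{lemma}\label{coords}
Suppose that $(X,\Mm_X)$ is log smooth over $(S,\Mm_S)$ and that $X_\eta$ is
smooth. Then every geometric point $\bar x$ of $X_s$ has an affine \'etale
neighborhood in $X$ whose generic fiber admits an \'etale map to $\AA^d_\eta$ for
some $d$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and \'etale over $Y$ as in \ref{kato}. Inverting
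those generators of $P$ whose monomials are nonzero at $\bar x$, and shrinking $X$
accordingly, we may assume that $e^m$ vanishes at $\bar x$ for every non-unit
$m\in P$. We will find an \'etale map $Y_\eta\to\AA^d_\eta$.

Let $G=\{m\in P : m+m'\in\NN r\text{ for some }m'\in P\}$. This is a face of $P$
containing $r$ and the units, and $e^m$ is invertible on $Y_\eta$ for $m\in G$.
The monomials $e^m$ with $m\notin G$ cut out the closed subscheme
$Y'=\Spec V[G]/(e^r-\varpi)$, which contains the image of $\bar x$. A coset of
$\ZZ r$ which meets $G$ does so in a set of the form $m+\NN r$ or $m+\ZZ r$.
Hence each nonzero graded piece of the ring of $Y'$ is isomorphic to $V$ or $K$,
and $Y'$ is flat over $S$. Therefore $X\times_Y Y'$ is flat over $S$ and nonempty,
so its generic fiber has a $\bar K$-point. Let $y\in Y(\bar K)$ be the image of
such a point. Then $Y_{\bar\eta}$ is smooth at $y$, and every monomial which is
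nonzero at $y$ is invertible on $Y_{\bar\eta}$.

Choose monomials $t_1,\dots,t_d$ whose differentials form a basis of the cotangent
space at $y$. Then $t\colon Y_{\bar\eta}\to\AA^d_{\bar\eta}$ is \'etale at $y$. Let
$J$ be the radical ideal of the locus where it is not \'etale. The characters
$\Gamma\to\bar K^*$ act on $Y_{\bar\eta}$ through the grading and rescale each
$t_i$, so they preserve $J$. They separate the elements of $\Gamma$, so $J$ is
graded. Each nonzero graded piece of $\bar K[P]/(e^r-\varpi)$ is spanned by one
monomial, so $J$ is spanned by monomials. One of these is nonzero at $y$, and is
therefore a unit. Thus $t$ is \'etale on $Y_{\bar\eta}$, and hence on $Y_\eta$.
\end{proof}

\section{\texorpdfstring{$\eta$-unramified maps and Noether
normalization}{eta-unramified maps and Noether normalization}}\label{s:noether}

We now prove the key lemma and give its first application. Note that if $A$ is a
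$V$-algebra, then every open neighborhood of the closed fiber of $\Spec A$
contains one of the form $D(h)$ with $h\in 1+pA$. Indeed, the ideal $I$ of its
complement satisfies $I+pA=A$.

\begin{definition}[{cf.~\cite[\S 5]{Achinger}}]
A map $X\to Y$ of $S$-schemes of finite type is \emph{$\eta$-unramified} if it is
unramified on $U_\eta$ for some open neighborhood $U$ of $X_s$.
\end{definition}

\begin{lemma}\label{key}
Let $B$ be a $V$-algebra of finite type, let $A$ be a $B$-algebra, and let
$g,t\colon\Spec A\to\AA^n_B$ be $B$-morphisms, with $g$ finite and $t$
$\eta$-unramified. If $q$ is a sufficiently high power of $p$, then the map
\[ f\colon\Spec A\to\AA^n_B,\qquad f_i=g_i^q+p\,t_i, \]
is finite, and is unramified over $W_\eta$ for some open neighborhood $W$ of the
closed fiber of $\AA^n_B$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_\ell$ generate $A$ as a $B[g]$-module, and write
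$t_ia_j=\sum_l c_{ijl}(g)\,a_l$, where the $c_{ijl}$ are polynomials over $B$. Take
$q$ larger than all their degrees. For a multi-index $\beta$ we have
\[ g_i^q g^\beta a_j=f_i\,g^\beta a_j-p\sum_l g^\beta c_{ijl}(g)\,a_l. \]
So an element $g^\alpha a_j$ with some $\alpha_i\geq q$ is a $B[f]$-linear
combination of elements $g^\gamma a_l$ with $|\gamma|<|\alpha|$. By induction on
$|\alpha|$, the $g^\alpha a_j$ with all $\alpha_i<q$ generate $A$ over $B[f]$. Thus
$f$ is finite.

As $t$ is $\eta$-unramified, the finite $A$-module
$\Omega^1_{A/B}/\sum A\,dt_i$ is killed by $p^m(1+pa)$ for some $m\geq0$ and
$a\in A$. Take $q$ divisible by $p^{m+2}$, and let
$M=\Omega^1_{A/B}/\sum A\,df_i$. In $M$ we have
$p\,dt_i=-q\,g_i^{q-1}dg_i$, whence
\[ p^{m+1}(1+pa)M\subseteq qM\subseteq p^{m+2}M. \]
Therefore $N=p^{m+1}M$ satisfies $N=pN$. Since $f$ is finite, $N$ is a finite
module over the coordinate ring $B[T]$ of $\AA^n_B$. By Nakayama's lemma it is
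killed by some $h\in1+pB[T]$. Then $M[1/ph]=0$, and we take $W=D(h)$.
\end{proof}

\begin{proposition}\label{cover}
Let $X=\Spec R$ be of finite type over $S$, and suppose that there is an \'etale
map $t\colon X_\eta\to\AA^d_\eta$. Then there exist an $S$-morphism
$f\colon X\to\AA^d_S$ and an open neighborhood $W$ of $\AA^d_s$ such that
$f^{-1}(W)_\eta\to W_\eta$ is finite \'etale.
\end{proposition}

\begin{proof}
By Noether normalization over $K$, there is a finite map
$g\colon X_\eta\to\AA^d_\eta$. Multiplying the $g_i$ by a power of $p$, we may
assume that they come from $R$. Any element of $R[1/p]$, once multiplied by a high
power of $p$, comes from $R$ and is integral over $V[g]$. Rescale in this way the
$t_i$ and a finite set of generators of the $K$-algebra $R[1/p]$, and let
$A\subseteq R[1/p]$ be the $V[g]$-algebra generated by all these elements. Then $A$
is finite over $V[g]$, and $A[1/p]=R[1/p]$.

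Apply Lemma~\ref{key} to $A$, with $B=V$. The functions $f_i=g_i^q+pt_i$ come from
$R$, so we get $f\colon X\to\AA^d_S$ such that $f_\eta$ is finite, and unramified
over $W_\eta$. An unramified map between smooth $K$-schemes of pure dimension $d$
is \'etale.
\end{proof}

\section{Artin neighborhoods in affine space}\label{s:affine}

It remains to shrink $W$. We do this by projecting $\AA^d$ to $\AA^{d-1}$, with
Lemma~\ref{key} controlling the projection on the complement of $W$.

\begin{proposition}\label{affine}
Suppose that $k$ is infinite. Every open neighborhood of $\AA^d_s$ in $\AA^d_S$
contains an open neighborhood $W$ of $\AA^d_s$ such that $W_\eta$ is an Artin
neighborhood.
\end{proposition}

\noindent\emph{Proof.}

\subsubsection{}
We use induction on $d$. The cases $d\leq1$ are clear, so let $d\geq2$. We may
assume that the given neighborhood is the complement of the zero set $\Delta$ of a
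nonconstant element of $1+pV[x_1,\dots,x_d]$. Thus $\Delta$ is a hypersurface in
$\AA^d_\eta$ which is closed in $\AA^d_S$. Give it the reduced structure, let
$h\in V[x]$ be an equation for it in $\AA^d_\eta$, and let $H$ be the homogeneous
part of $h$ of top degree.

We will use the following remark twice. Given a nonzero form $F\in K[x]$ and an
index $j$, there is a substitution $x_i\mapsto x_i+c_ix_j$ ($i\neq j$), with
$c_i\in V$, after which $F$ is a constant multiple of a polynomial in $V[x]$ monic
in $x_j$. Indeed, scale $F$ to lie in $V[x]\setminus\varpi V[x]$. As $k$ is
infinite, there is a $c\in V^d$ with $c_j=1$ such that $F(c)$ is a unit.

\subsubsection{}
Apply the remark to $H$, with $j=2$. Then every irreducible factor of $h$ in
$K[x]$ involves $x_2$. Since $h$ is squarefree and $K$ has characteristic zero, the
reduced closed subscheme
\[ Z=\{\partial h/\partial x_2=0\}\subseteq\Delta \]
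has dimension at most $d-2$. The cone over $Z$ with vertex at the origin has
dimension at most $d-1$, so some nonzero form $F$ vanishes on $Z$.

Now apply the remark to $FH$, with $j=1$. This substitution commutes with
$\partial/\partial x_2$, so the description of $Z$ remains valid, and we have
achieved the following.
\begin{enumerate}[(i)]
\item $Z$ is finite over $\Spec V[x_2,\dots,x_d]$. Indeed, it is closed in
$\AA^d_S$, and a polynomial in $V[x]$ monic in $x_1$ vanishes on it.
\item The leading coefficient of $h$ with respect to $x_1$ is a nonzero constant
$c\in V$. Hence the function $t=cx_1$ on $\Delta$ is integral over
$V[x_2,\dots,x_d]$.
\end{enumerate}

\subsubsection{}
Let $B=V[x_3,\dots,x_d]$, and let $A\subseteq K[x]/(h)$ be the $B$-subalgebra
generated by $x_2$ and $t$. The generic fiber of $\Spec A$ is $\Delta$. By (ii),
the map $g=x_2\colon\Spec A\to\AA^1_B$ is finite. On the generic fiber,
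$t\colon\Spec A\to\AA^1_B$ is, up to scaling, the projection of $\Delta$ along the
$x_2$-axis, so it is unramified outside $Z$. By (i), the map $Z\to\Spec A$ is
finite, so $Z$ is closed in $\Spec A$. As $Z$ misses the closed fiber, $t$ is
$\eta$-unramified.

Lemma~\ref{key}, with $n=1$, now gives a $q$ such that the map
\[ \phi=(x_2^q+pc\,x_1,\ x_3,\ \dots,\ x_d)\colon\AA^d_S\to\AA^{d-1}_S \]
restricts to a finite map $\Delta\to\AA^{d-1}_\eta$, unramified over $W'_\eta$ for
some open neighborhood $W'$ of $\AA^{d-1}_s$. By induction, we may shrink $W'$ so
that $W'_\eta$ is an Artin neighborhood.

\subsubsection{}
Put $W=\phi^{-1}(W')\setminus\Delta$, an open neighborhood of $\AA^d_s$. Since
$pc\neq0$, the map $(\phi,x_2)$ is an isomorphism
$\AA^d_\eta\simeq\AA^{d-1}_\eta\times\AA^1_\eta$. In these coordinates the
hypersurface $\Delta$ is finite over $\AA^{d-1}_\eta$, so it has an equation monic
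in $x_2$ and is flat over $\AA^{d-1}_\eta$. It is therefore finite \'etale over
$W'_\eta$. Now $W_\eta$ is obtained from $W'_\eta\times\PP^1$ by removing this
finite \'etale subscheme and the section at infinity, which is disjoint from it.
So $W_\eta\to W'_\eta$ is an elementary fibration. \hfill$\qed$

\section{\texorpdfstring{Construction of $K(\pi,1)$-neighborhoods}{Construction
of K(pi,1)-neighborhoods}}\label{s:main}

\begin{theorem}\label{global}
Let $X$ be an affine $S$-scheme of finite type such that $X_\eta$ admits an
\'etale map to $\AA^d_\eta$. Then there is an \'etale map of finite type $U\to X$
whose image contains $X_s$, such that $U_\eta$ is a $K(\pi,1)$. If $k$ is
infinite, $U$ can be taken to be open in $X$.
\end{theorem}

\begin{proof}
Suppose that $k$ is infinite, and take $f$ and $W$ as in
Proposition~\ref{cover}. By Proposition~\ref{affine}, we may shrink $W$ so that
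$W_\eta$ is an Artin neighborhood. Then $U=f^{-1}(W)$ contains $X_s$, and $U_\eta$
is a $K(\pi,1)$ by \ref{artin} and Lemma~\ref{basic}(a).

In general, apply this over the strict henselization $V'$ of $V$, obtaining an
open $U'\subseteq X_{V'}$. Being quasi-compact, $U'$ is the preimage of an open
$U\subseteq X_{V_1}$ for some \'etale $V$-subalgebra $V_1\subseteq V'$. The map
$U\to X$ is \'etale and its image contains $X_s$. Finally, $U_\eta$ is a $K(\pi,1)$
by Lemma~\ref{basic}(b), applied to the field extension $V'[1/p]$ of $V_1[1/p]$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $(X,\Mm_X)$ is log smooth over $(S,\Mm_S)$ and that $X_\eta$ is
smooth over $\eta$. Then every geometric point $\bar x$ of $X$ has an \'etale
neighborhood $U$ such that $U_\eta$ and $U_{\bar\eta}$ are $K(\pi,1)$ schemes.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(b), it is enough to consider $U_\eta$. If $\bar x$ lies in
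$X_s$, combine Lemma~\ref{coords} with Theorem~\ref{global}.

Suppose that $\bar x$ lies over $x\in X_\eta$. Choose an affine open neighborhood
$\Spec C\subseteq X_\eta$ of $x$ which is \'etale over some $\AA^d_\eta$, and a
closed point $y\in\Spec C$ in the closure of $x$. Rescale a finite set of
generators of the $K$-algebra $C$ so that their values at $y$ are integral over
$V$, and let $R\subseteq C$ be the $V$-algebra they generate. Then $R[1/p]=C$, and
the closure of $y$ in $\Spec R$ is finite over $S$, so it meets the closed fiber.
Let $U\to\Spec R$ be given by Theorem~\ref{global}. Its image is open and contains
the closed fiber, so it contains $x$. Hence $U_\eta\to\Spec C\subseteq X$ is the
required neighborhood.
\end{proof}

\subsection{Remark}
A reader willing to quote Faltings' theorem, as \cite{Achinger} does, can omit
Section~\ref{s:affine} and the passage to $V'$. For a point $x\in X_s$, it is
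enough to apply that theorem to the point $f(x)$ of the smooth $S$-scheme $W$ of
Proposition~\ref{cover}. Conversely, for infinite $k$, Theorem~\ref{global}
recovers Faltings' Zariski neighborhoods, because a smooth $S$-scheme is Zariski
locally \'etale over $\AA^d_S$.

\begin{thebibliography}{99}

\bibitem{Achinger}
P.~Achinger, \emph{$K(\pi,1)$-neighborhoods and comparison theorems}, Compositio
Math. \textbf{151} (2015), 1945--1964. Numbering follows arXiv:1407.0337.

\bibitem{Wild}
P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math.
\textbf{210} (2017), 453--499.

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas (SGA~4)}, Lecture Notes in Math. 269, 270, 305,
Springer, 1972--1973.

\bibitem{Faltings}
G.~Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. \textbf{1} (1988),
255--299.

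\bibitem{Kato}
K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis,
geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem{Kedlaya}
K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive
characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem{Lodh}
R.~Lodh, \emph{Bertini theorems for singular schemes and nearby cycles in mixed
characteristic}, arXiv:1310.5020.

\bibitem{Olsson}
M.~Olsson, \emph{On Faltings' method of almost \'etale extensions}, Algebraic
geometry (Seattle 2005), Proc. Sympos. Pure Math. 80, Part 2, Amer. Math. Soc.,
2009, 811--936.

\bibitem{Xie}
J.~Xie, \emph{Continuous functions on Berkovich spaces}, arXiv:2011.12078.

\bibitem{Zavyalov}
B.~Zavyalov, \emph{Almost coherent modules and almost coherent sheaves},
arXiv:2110.10773.

\end{thebibliography}

\end{document}
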